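\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\D}{\,\mathrm d}
\newcommand{\eor}{\hfill$\square$}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{subsection}

\begin{document}
\title[Kontsevich--Zagier Integrals and Automorphic Self-Energies]{Kontsevich--Zagier Integrals and Automorphic Self-Energies in the Presence of Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Zhou represented the automorphic Green's functions of even weight $k\geq4$ on $\varGamma_0(N)$ by explicit Kontsevich--Zagier integrals in the nine cases without cusp forms, and evaluated the automorphic self-energy for $k=N=4$. We extend both results to all even weights $k\geq4$ and all Fuchsian groups of finite covolume. The Green's function is a quotient of two determinants of Kontsevich--Zagier integrals. The self-energy satisfies a differential equation of order $k$ whose source is the Bergman kernel of the cusp forms, and it splits into $k/2$ explicit potentials, up to an additive constant in the cocompact case. As applications, we evaluate the logarithmic derivative of the modular Selberg zeta function at all integers $s\geq2$, and we prove Gross--Zagier algebraicity on the diagonal for all subgroups of finite index in the modular group, congruence or not.
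\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and Motivations}
Let $\varGamma\subset PSL(2,\mathbb R)$ be a Fuchsian group of finite covolume. For $z=x+iy$ and $z'=x'+iy'$ in the upper half-plane $\HH$, put
\begin{equation}\label{eq:Q}
\xi(z,z')=1+\frac{|z-z'|^2}{2yy'},\qquad Q_\ell(\xi)=\int_0^\infty\frac{\D u}{(\xi+\sqrt{\xi^2-1}\cosh u)^{\ell+1}},
\end{equation}
and $g_\ell(z,z')=-2Q_\ell(\xi(z,z'))$. The automorphic Green's function of even weight $k=2m+2\geq4$, and its regular part on the diagonal, are
\[
G_{k/2}(z,z')=\sum_{\gamma\in\varGamma}g_m(z,\gamma z'),\qquad S(z)=\sum_{\gamma\in\varGamma,\ \gamma z\neq z}g_m(z,\gamma z).
\]
When $\varGamma\subseteq PSL(2,\mathbb Z)$, the renormalization of Gross and Zagier \cite[Chap.~II, \S5]{GZ} defines the \emph{automorphic self-energy}
\begin{equation}\label{eq:self}
G_{k/2}(z)=S(z)-2n_z[\kappa(z)-\sigma_m],\qquad \kappa(z)=\log|4\pi y\,\eta(z)^4|,\qquad\sigma_m=\sum_{a=1}^m\frac1a .
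\end{equation}
Here $n_z$ is the order of the stabilizer of $z$, and $\eta$ is the Dedekind eta function.

Following a suggestion of Kontsevich and Zagier \cite[\S3.4]{KZ}, Zhou \cite[Theorem~1.2.1]{Z1} expressed $G_{k/2}(z,z')$ through integrals of explicit meromorphic modular forms. His theorem covers the nine pairs $(N,k)$ with $\dim\mathcal S_k(\varGamma_0(N))=0$. He also proved \cite[Theorem~1.2.2]{Z1} that
\begin{equation}\label{eq:Zhou}
G_2(z)=-8\log|\eta(z)/\eta(2z)|\quad\text{on }\varGamma_0(4),
\end{equation}
which confirms one case of the conjectured algebraicity of self-energies at CM points \cite[Chap.~V, Conjecture~(4.4)]{GZ}. In \cite[Theorem~1.1.3]{Z2} he related the weight-4 self-energies of levels $1,2,3$ to Green's functions of weight $6$.

Off the diagonal, much more is known today. After work of Zhang \cite{Zhang}, Mellit \cite{Mellit}, Viazovska \cite{Via} and Bruinier--Ehlen--Yang \cite{BEY}, the algebraicity conjecture on $\varGamma_0(N)$ was proved there by Li \cite{Li} and Bruinier--Li--Yang \cite{BLY}. The description of $G_{k/2}$ as an Eichler integral of a meromorphic form is developed in \cite{Mellit,BF}; see also \cite{BKP} and, for the cusp-form-free weights of level one, \cite{Sak}. Brown and Fonseca \cite{BF} interpret $G_{k/2}$ as a single-valued period for any subgroup of finite index in the modular group, using integrands that are in general infinite Poincar\'e series.

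We have found no formula in the literature with finite algebraic integrands for a single Green's function in the presence of cusp forms. Nor have we found an evaluation of the self-energy, as a function of $z$, beyond Zhou's cases. This article supplies both.

\subsection{Notations and Statement of Results}\label{sec:statements}
Throughout, $k=2m+2\geq4$ is even, $s=k/2$, and $d=\dim\mathcal S_k(\varGamma)$. We write $X$ for the compactification of $\varGamma\backslash\HH$, and set $\Delta=y^2(\partial_x^2+\partial_y^2)$, $\D\mu=y^{-2}\D x\D y$ and $F|_{2a}\gamma=(\gamma')^a\,F\circ\gamma$.

Let $\mathcal L$ be the line bundle on $X$ whose sections are the cusp forms of weight $k$. Choose a non-constant meromorphic function $J$ on $X$, of degree $n$ and with polar divisor $D$. Let $\omega_1,\dots,\omega_n$ represent a basis of $H^0(\mathcal L(D))/H^0(\mathcal L)$. Let $\omega_r^*$ be the meromorphic forms of weight $-k$ with $\operatorname{Tr}_{\mathbb C(X)/\mathbb C(J)}(\omega_r\omega_{r'}^*)=\delta_{rr'}$. Define
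\begin{equation}\label{eq:K}
\begin{gathered}
K(\zeta,t)=\frac{J'(t)}{J(\zeta)-J(t)}\sum_{r=1}^n\omega_r(\zeta)\omega_r^*(t),\qquad p_z(\zeta)=\frac{(\zeta-z)(\zeta-\bar z)}{2y},\\
F_z(\zeta)=\Res_{t=z}\frac{K(\zeta,t)}{p_z(t)^{m+1}}.
\end{gathered}
\end{equation}
For $PSL(2,\mathbb Z)$ one may take $J=j$, $\omega_1=E_k$ and $\omega_1^*=1/E_k$ in every weight.

Let $V$ be the space of real polynomials of degree at most $2m$, with the action $P|\gamma=P|_{-2m}\gamma$. A \emph{chain} is a finite formal sum $\mathcal C=\sum_r(\gamma_r,R_r)$ with $\gamma_r\in\varGamma$ and $R_r\in V$. Given $z'\notin\varGamma z$, we put
\[
\partial\mathcal C=\sum_r(R_r|\gamma_r-R_r),\qquad\langle\mathcal C,F\rangle=\sum_r\Img\int_{z'}^{\gamma_rz'}F(\zeta)R_r(\zeta)\D\zeta .
\]

\begin{theorem}[Integral Representations for All Groups and Weights]\label{thm:A}
Let $f_1,\dots,f_{2d}$ be a basis of $\mathcal S_k(\varGamma)$ over $\mathbb R$. There are chains $\mathcal C_0,\dots,\mathcal C_{2d}$ with $\partial\mathcal C_0=p_{z'}^m$, with $\partial\mathcal C_a=0$ for $a\geq1$, and with $\varOmega:=\det(\langle\mathcal C_a,f_b\rangle)_{1\leq a,b\leq2d}\neq0$. For any such choice, set
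\[
\varPsi_z(\zeta)=\frac1\varOmega\det\begin{pmatrix}F_z(\zeta)&f_b(\zeta)\\ \langle\mathcal C_a,F_z\rangle&\langle\mathcal C_a,f_b\rangle\end{pmatrix}_{1\leq a,b\leq2d}.
\]
The following statements hold for arbitrary paths of integration that avoid $\varGamma z$.
\begin{enumerate}
\item[(a)] One has $G_{k/2}(z,z')=-2\langle\mathcal C_0,\varPsi_z\rangle$.
\item[(b)] If $0$ and $i\infty$ are cusps of $\varGamma$, approached along geodesics, then
\begin{equation}\label{eq:twoterm}
G_{k/2}(z,z')=2\Img\int_{z'}^{i\infty}\varPsi_z(\zeta)p_{z'}(\zeta)^m\D\zeta-\frac{2}{(2y')^m}\Img\int_0^{i\infty}\varPsi_z(\zeta)\zeta^{2m}\D\zeta .
\end{equation}
\item[(c)] Let $\varGamma\subseteq PSL(2,\mathbb Z)$, and let $\widehat{\mathcal P}$ be the ring of Kontsevich--Zagier periods with $\pi$ inverted. One can arrange that $\varOmega\in\widehat{\mathcal P}$ depends only on $(\varGamma,k)$, and that $\varOmega\,G_{k/2}(z,z')\in\widehat{\mathcal P}$ for all inequivalent CM points $z,z'$.
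\end{enumerate}
\end{theorem}

When $d=0$ we have $\varPsi_z=F_z$, and Eq.~\ref{eq:twoterm} is Zhou's formula.

For the self-energy, let $B(z)=y^k\sum_f|f(z)|^2$, where $f$ runs over an orthonormal basis of $\mathcal S_k(\varGamma)$ for the norm $\int_{\varGamma\backslash\HH}|f|^2y^k\D\mu$. Put $\varLambda_\ell=2\ell(2\ell+1)$, and define a polynomial $\varPi$ and rational numbers $b_\ell$ by
\[
\varPi(T)=\prod_{\ell=1}^m\Bigl(1-\frac T{\varLambda_\ell}\Bigr),\qquad\frac1{T\,\varPi(T)}=\sum_{\ell=0}^m\frac{b_\ell}{T-\varLambda_\ell}.
\]
With $\varepsilon=e^{i\theta}$ and the Legendre polynomials $P_\ell$, define $A_\ell(\varepsilon)$ and the rational numbers $C_\ell(n)$ by
\[
P_m\bigl(\cos\theta+(1-\cos\theta)\xi^2\bigr)=\sum_{\ell=0}^mA_\ell(\varepsilon)P_{2\ell}(\xi),\qquad C_\ell(n)=\frac1n\sum_{\varepsilon^n=1,\ \varepsilon\neq1}A_\ell(\varepsilon).
\]
Letting $e$ run over the inequivalent elliptic points, we obtain signed measures on $X$:
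\begin{equation}\label{eq:nu}
\nu_\ell=\frac{2b_\ell}{k-1}\,B\mu+\sum_eC_\ell(n_e)\,\delta_e,\qquad0\leq\ell\leq m.
\end{equation}

If $\varGamma\subseteq PSL(2,\mathbb Z)$, let $h_{\mathfrak a}$ be the width of the cusp $\mathfrak a$, and let $q=e^{2\pi iz/h_\infty}$. For $\zeta\in X\smallsetminus\{\infty\}$, let $G_1(\cdot,\zeta)$ be the harmonic function on $X\smallsetminus\{\zeta,\infty\}$ that equals $\log|t|^2+O(1)$ in a local coordinate $t$ centered at $\zeta$, and $-\log|q|^2+o(1)$ at $\infty$. In genus zero, $G_1(z,\zeta)=\log|J(z)-J(\zeta)|^2$ for a Hauptmodul $J=q^{-1}+O(1)$.

\begin{theorem}[Automorphic Self-Energies for All Groups and Weights]\label{thm:B}
The following statements hold away from the elliptic points.
\begin{enumerate}
\item[(a)] For every $\varGamma$ of finite covolume,
\begin{equation}\label{eq:PDE}
\Delta\,\varPi(\Delta)S=\frac{8\pi}{k-1}B-2,\qquad S(z)=U(z)+\sum_{\ell=1}^m\int_XG_{2\ell+1}(z,\zeta)\D\nu_\ell(\zeta).
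\end{equation}
Here $U$ is $\varGamma$-invariant, $\Delta U=\frac{8\pi}{k-1}B-2$, and $U-n_eC_0(n_e)\log|z-e|^2$ is smooth near each elliptic point $e$. At each cusp, moved to $i\infty$ with stabilizer generated by $z\mapsto z+h$,
\begin{equation}\label{eq:Ucusp}
U(z)=-\frac{4\pi y}{(k-1)h}+2\log\frac{4\pi y}h-2\sigma_m+o(1).
\end{equation}
These conditions determine $U$, up to a constant if there are no cusps.
\item[(b)] For every $\varGamma$ of finite index in $PSL(2,\mathbb Z)$,
\begin{equation}\label{eq:main}
G_{k/2}(z)=\sum_{\ell=0}^m\int_XG_{2\ell+1}(z,\zeta)\D\nu_\ell(\zeta)+\sum_{\mathfrak a\neq\infty}\Bigl(\frac1{k-1}-\frac{h_{\mathfrak a}}6\Bigr)G_1(z,\mathfrak a)-2\log h_\infty .
\end{equation}
\item[(c)] In the setting of (b), $G_{k/2}(z)$ is harmonic if and only if $k=4$ and $\varGamma$ is torsion-free of genus zero with three cusps. No other self-energy is a multiple of $\log|\varPhi|$ for a modular function $\varPhi$.
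\end{enumerate}
\end{theorem}

Without cusp forms, Eq.~\ref{eq:main} is a finite sum. On $\varGamma_0(4)$ with $k=4$, all the $\nu_\ell$ vanish and it reduces to Eq.~\ref{eq:Zhou}. For $k=4$ one has $C_0(n)=\frac13-\frac1n$ and $C_1(n)=\frac23$, which recovers the relations for self-energies in \cite{Z2}. The first new case on $PSL(2,\mathbb Z)$ reads, with $\rho=e^{\pi i/3}$,
\begin{align*}
G_3(z)={}&\tfrac15\log|j(z)-1728|-\tfrac4{15}\log|j(z)|\\
&-\tfrac27G_3(z,i)+\tfrac27G_3(z,\rho)+\tfrac{24}{35}G_5(z,i)+\tfrac{18}{35}G_5(z,\rho).
\end{align*}
Integrating Eq.~\ref{eq:main} evaluates $Z'(s)/Z(s)$ at all integers $s\geq2$, where $Z$ is the Selberg zeta function of $PSL(2,\mathbb Z)$; see Proposition~\ref{prop:Z}. The differential equation also has an arithmetic consequence.

\begin{theorem}[Algebraicity on the Diagonal]\label{thm:C}
Let $\varGamma$ be any subgroup of finite index in $PSL(2,\mathbb Z)$. Let $\phi:PGL^+(2,\Q)\to\Q$ be $\varGamma$-bi-invariant and supported on finitely many cosets $\varGamma\gamma$. Suppose that $\sum_{\varGamma\gamma}\phi(\gamma)f|_k\gamma=0$ for all $f\in\mathcal S_k(\varGamma)$. Then at every CM point $z$,
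\[
G^\phi_{k/2}(z):=\sum_{\gamma z\neq z}\phi(\gamma)g_m(z,\gamma z)-2[\kappa(z)-\sigma_m]\sum_{\gamma z=z}\phi(\gamma)
\]
is the logarithm of a positive algebraic number. In particular, if $d=0$, then $\exp[y^{k-2}G_{k/2}(z)]\in\Qbar$ at every CM point, as conjectured in \cite[Eq.~3.2.2]{Z1}.
\end{theorem}

The theorems of \cite{Li,BLY} concern points off the singular divisor. The closest earlier result is that of Bruinier, Ehlen and Yang \cite{BEY} on small CM values of regularized theta lifts, which are finite even on that divisor. For Hecke operators on congruence groups, Theorem~\ref{thm:C} should also follow from their work by comparing the two regularizations, and we claim no priority for that case. Our proof uses no theta lifts, and so it applies to non-congruence groups. It does not determine the field generated by the algebraic number.

\subsection{Plan of the Proof}
In \S\ref{sec:2} we prove Theorem~\ref{thm:A}. We start from the known Eichler integral of Petersson's Poincar\'e series, and identify that series by its poles and periods.

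In \S\ref{sec:3} we prove Theorem~\ref{thm:B}. The main step is the differential equation in Eq.~\ref{eq:PDE}. It is an analog in higher weight of the identity of Jorgenson and Kramer \cite{JK} between the canonical and hyperbolic metrics, which concerns weight $2$. We derive it with the Maa{\ss} operators, in the normalization of Fay \cite{Fay}.

In \S\ref{sec:4} we show that $\varPi(\Delta)$ turns a Green's function free of cusp forms, restricted to a modular correspondence, into the logarithm of the modulus of a modular function. Averaging over correspondences through one CM point then yields Theorem~\ref{thm:C}.

\section{Integral Representations of Automorphic Green's Functions}\label{sec:2}
\subsection{Algebraic Kernels and Poincar\'e Series}
Petersson's series
\[
\varTheta_z=\sum_{\gamma\in\varGamma}p_{\gamma z}^{-m-1}=\sum_{\gamma\in\varGamma}p_z^{-m-1}\big|_k\gamma
\]
converges locally uniformly off $\varGamma z$. It is a meromorphic form of weight $k$ that vanishes at the cusps (see \cite{BKP,BF}).

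\begin{lemma}[Principal Parts]\label{lm:pp}
The objects in Eq.~\ref{eq:K} are well defined, and $F_z-\varTheta_z\in\mathcal S_k(\varGamma)$ for every $z\in\HH$.
\end{lemma}
\begin{proof}
If $X$ has genus $g$ and $c$ cusps, then
\[
\deg\mathcal L=s(2g-2)+mc+\sum_e\Bigl\lfloor s\Bigl(1-\frac1{n_e}\Bigr)\Bigr\rfloor\geq2g-2+\frac{m\,\mu(\varGamma\backslash\HH)}{2\pi}.
\]
Hence $H^1(\mathcal L)=0$, and $H^0(\mathcal L(D))/H^0(\mathcal L)\cong\mathcal L(D)|_D$ has dimension $n$. A linear relation among the $\omega_r$ over $\mathbb C(J)$ can be scaled to have coefficients in $\mathbb C[1/J]$, not all with zero constant term. Restriction to $D$ then gives a contradiction. So the $\omega_r$ form a $\mathbb C(J)$-basis of the meromorphic forms of weight $k$, and the dual basis exists.

For $t$ outside finitely many orbits, the fiber of $J$ through $t$ consists of $n$ distinct non-elliptic points $t=t_1,\dots,t_n$ of $\varGamma\backslash\HH$, at which $J$ and all our forms are finite. Duality means that the matrices $(\omega_r(t_a))_{r,a}$ and $(\omega^*_r(t_a))_{a,r}$ are mutually inverse. Thus $\sum_r\omega_r(t_a)\omega_r^*(t)=\delta_{a1}$. It follows that $K(\cdot,t)$ is a section of $\mathcal L$ whose only pole is a simple one at $t$, with residue $1$.

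Write $F_z(\zeta)$ as an integral over a small hyperbolic circle about $t=z$. This shows that $F_z$ is holomorphic off $\varGamma z$ and vanishes at the cusps. For $t$ on the circle, $K(\zeta,t)-\sum_{\gamma z=z}(\zeta-t)^{-1}|_k\gamma$ is holomorphic in $\zeta$ on a fixed neighborhood of $z$. Moreover, $\Res_{t=z}p_z(t)^{-m-1}(\zeta-t)^{-1}$ is the principal part of $p_z(\zeta)^{-m-1}$ at $z$. So $F_z$ has the principal part of $n_zp_z^{-m-1}$ at $z$, as does $\varTheta_z$.
\end{proof}

The next lemma is known in substance \cite{Mellit,BF}. We include a short proof that is valid for all $\varGamma$.

\begin{lemma}[An Equivariant Primitive]\label{lm:I}
There are linear forms $I(z';\cdot):V\to\mathbb R$, for $z'\notin\varGamma z$, such that
\[
I(\gamma z';P)=I(z';P|\gamma)\quad(\gamma\in\varGamma),\qquad I(z_2;P)-I(z_1;P)=\Img\int_{z_1}^{z_2}\varTheta_zP\D\zeta,
\]
and $G_{k/2}(z,z')=-2I(z';p_{z'}^m)$.
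\end{lemma}
\begin{proof}
For $\tau\in\HH$ and $P\in V$, the differential $p_\tau^{-m-1}P\D\zeta$ is regular and real on $\mathbb R\cup\{\infty\}$. Its period around $\tau$ is therefore real. Hence
\[
I_\tau(z';P)=\Img\int_{x_0}^{z'}p_\tau^{-m-1}P\D\zeta
\]
depends neither on $x_0\in\mathbb R\cup\{\infty\}$ nor on the path. A substitution gives $I_{\gamma\tau}(\gamma z';P)=I_\tau(z';P|\gamma)$ for all $\gamma\in PSL(2,\mathbb R)$.

Moving $z'$ to $i$ and $\tau$ up the imaginary axis, and taking $x_0=0$, we find $I_\tau(z';P)=O(\xi(\tau,z')^{-m-1})$ for fixed $z',P$ and distant $\tau$. So $I=\sum_\gamma I_{\gamma z}$ converges, and it has the first two properties.

For $0<v<1$, the substitution $t=v\tanh(u/2)$ and Eq.~\ref{eq:Q} give
\[
I_i(iv;p_{iv}^m)=\int_0^v\frac{2(v^2-t^2)^m\D t}{v^m(1-t^2)^{m+1}}=\int_0^\infty\Bigl[\frac{2v}{1+v^2+(1-v^2)\cosh u}\Bigr]^{m+1}\D u=Q_m(\xi(i,iv)).
\]
By equivariance, $I_\tau(z';p_{z'}^m)=Q_m(\xi(\tau,z'))$ for all $\tau\neq z'$.
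\end{proof}

We shall use the following classical fact twice.

\begin{lemma}[Expansions at CM Points]\label{lm:CM}
Let $z_0$ be a CM point, and put $w=(t-z_0)/(t-\bar z_0)$. A meromorphic function of $t\in\HH$ that is algebraic over $\Qbar(j)$ has a Laurent expansion in $4\pi y_0\eta(z_0)^4w$ with algebraic coefficients.
\end{lemma}
\begin{proof}
For $j$ itself, see \cite[\S5.1 and \S6.3]{Zag}. The general case follows from Puiseux's theorem over $\Qbar$.
\end{proof}

\subsection{Kontsevich--Zagier Integrals with Cusp Form Corrections}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $\varGamma$ is Zariski dense, $V$ has no non-zero invariant linear form. So $\partial$ is surjective, and $\mathcal C_0$ exists.

Suppose that $f\in\mathcal S_k(\varGamma)$ satisfies $\langle\mathcal C,f\rangle=0$ whenever $\partial\mathcal C=0$. Then $\langle\mathcal C,f\rangle$ is a linear function of $\partial\mathcal C$. This says that the real Eichler--Shimura cocycle of $-if$ is a coboundary. The Eichler--Shimura map $\mathcal S_k(\varGamma)\to H^1(\varGamma,V^*)$ is injective \cite[Theorem~8.4]{Shi}, so $f=0$. Hence $\mathcal C_1,\dots,\mathcal C_{2d}$ exist.

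(a) Lemma~\ref{lm:I} gives $\langle\mathcal C,\varTheta_z\rangle=I(z';\partial\mathcal C)$, independently of the paths. By Lemma~\ref{lm:pp}, $\varTheta_z=F_z-\sum_bx_bf_b$ with real $x_b$. The equations $\langle\mathcal C_a,\varTheta_z\rangle=0$ for $a\geq1$ determine the $x_b$, and Cramer's rule gives $\varTheta_z=\varPsi_z$. Now take $\mathcal C=\mathcal C_0$.

(b) Since $\varPsi_z$ vanishes at the cusps, the limits $I(i\infty;\cdot)$ and $I(0;\cdot)$ exist. Each is invariant under a parabolic element fixing its cusp. So the first annihilates the polynomials of degree less than $2m$, and the second annihilates those that vanish at $0$. Consequently
\[
I(i\infty;p_{z'}^m)=(2y')^{-m}I(i\infty;\zeta^{2m})=(2y')^{-m}\Img\int_0^{i\infty}\varPsi_z\zeta^{2m}\D\zeta ,
\]
and Eq.~\ref{eq:twoterm} follows from Lemma~\ref{lm:I}.

(c) Let $\lambda$ be the modular lambda function. Call a form of weight $2a$ \emph{algebraic} if its quotient by $(\lambda'/\pi)^a$ is algebraic over $\Qbar(j)$. The cover $j:X\to\mathbb P^1$ is branched only over $0,1728,\infty$, so it is defined over $\Qbar$, and so is $\mathcal L$. We may therefore take $J=j$ and choose algebraic $\omega_r,\omega_r^*,f_b$. We choose $\mathcal C_a$ with rational polynomials for $a\geq1$, and $\mathcal C_0$ with algebraic ones. Since $\partial\mathcal C_a=0$ for $a\geq1$, the number $\varOmega$ does not depend on $z'$.

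With $w=(t-z)/(t-\bar z)$ we have $p_z(t)=iw\,\mathrm dt/\mathrm dw$. Thus
\[
F_z(\zeta)=\pi^{m+1}\sum_r\omega_r(\zeta)\Res_{w=0}\Bigl[\frac{a_r(t)}{j(\zeta)-j(t)}\Bigl(w\frac{\mathrm d\lambda}{\mathrm dw}\Bigr)^{-m}\frac{\mathrm dw}w\Bigr],
\]
where each $a_r$ is algebraic over $\Qbar(j)$. The residue is unchanged when $w$ is rescaled. By Lemma~\ref{lm:CM}, $\pi^{-m-1}F_z$ is an algebraic form.

Finally, substitute $\zeta=i\mathbf K'/\mathbf K$ and $\lambda'/\pi=i\lambda(1-\lambda)(2\mathbf K/\pi)^2$, with the complete elliptic integrals $\mathbf K,\mathbf K'$ continued along the path. For an algebraic form $f$ of weight $k$ and $0\leq a\leq2m$, the differential $f\zeta^a\D\zeta$ becomes $\pi^{1-k}\mathbf K^{2m-a}(\mathbf K')^a\D\lambda$ times an algebraic function of $\lambda$. The end points have algebraic $\lambda$. So every entry of the determinant $\varOmega\langle\mathcal C_0,\varPsi_z\rangle$ lies in $\widehat{\mathcal P}$.
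\end{proof}

\section{Analytic Tools for Gross--Zagier Renormalization}\label{sec:3}
\subsection{A Differential Equation on the Diagonal}
The Maa{\ss} operators $\mathsf R_a=(z-\bar z)\partial_z+a$ and $\mathsf L_a=(\bar z-z)\partial_{\bar z}-a$ obey the Leibniz rule, the indices being added. They satisfy $\mathsf L_1\mathsf R_0=\Delta$ and $\mathsf L_{a+1}\mathsf R_a=\mathsf R_{a-1}\mathsf L_a-2a$.

For a smooth function $u=u_0$ and $a\geq0$, put $u_{a+1}=\mathsf R_au_a$ and $u_{-a-1}=\mathsf L_{-a}u_{-a}$. Then, for all integers $a$,
\begin{equation}\label{eq:cov}
(u\circ\gamma)_a=(\gamma'/|\gamma'|)^a\,u_a\circ\gamma,\qquad\gamma\in PSL(2,\mathbb R).
\end{equation}
If $\Delta u=m(m+1)u$, the commutation rule gives, for $a\geq1$,
\begin{equation}\label{eq:ladder}
\mathsf L_au_a=\beta_au_{a-1},\qquad\mathsf R_{-a}u_{-a}=\beta_au_{1-a},\qquad\beta_a=(m+a)(m+1-a).
\end{equation}
We also have $u_a=(z-\bar z)^{-a}[(z-\bar z)^2\partial_z]^au$ for $a\geq0$. Since $(z-\bar z)^2\partial_z\xi(z,z')$ is antiholomorphic in $z$, it follows that
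\begin{equation}\label{eq:radial}
[F(\xi(\cdot,z'))]_a=\Bigl[\frac{2(\bar z-z')(\bar z-\bar z')}{(z-\bar z)(z'-\bar z')}\Bigr]^aF^{(a)}(\xi),\qquad a\geq0.
\end{equation}
For a function $H(z,z')$ we write $H_{a,b}$, where $a$ refers to $z$ and $b$ to $z'$. We define
\[
\tr H(z):=\varPi(\Delta)[H(z,z)],\qquad c_a:=\frac{(-1)^a(m-|a|)!}{(2m+1)(m+|a|)!}.
\]

\begin{lemma}[Restriction to the Diagonal]\label{lm:tr}
Suppose that $\Delta_zH=\Delta_{z'}H=m(m+1)H$ near a point of the diagonal. Then, on the diagonal,
\begin{align}
\tr H&=\sum_{|a|\leq m}c_aH_{a,-a},\label{eq:tr0}\\
\mathsf R_0\tr H&=c_m(H_{m+1,-m}+H_{-m,m+1}),\label{eq:tr1}\\
\Delta\tr H&=c_m(H_{m+1,-m-1}+H_{-m-1,m+1}).\label{eq:tr2}
\end{align}
\end{lemma}
\begin{proof}
Let $\varSigma$ be the sum in Eq.~\ref{eq:tr0}. On the diagonal, the Leibniz rule and Eq.~\ref{eq:ladder} give
\[
\mathsf R_0H=H_{1,0}+H_{0,1},\qquad\mathsf R_0H_{a,-a}=H_{a+1,-a}+\beta_aH_{a,1-a}\quad(a\geq1),
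\]
and symmetrically for $H_{-a,a}$. As $c_a+\beta_{a+1}c_{a+1}=0$ for $0\leq a<m$, the sum $\mathsf R_0\varSigma$ telescopes to the right-hand side of Eq.~\ref{eq:tr1}. Applying $\mathsf L_1$ and using $\beta_{m+1}=0$, we see that $\Delta\varSigma$ is the right-hand side of Eq.~\ref{eq:tr2}.

It remains to show that $\varSigma=\tr H$. Put $v_a=(H_{a,-a}+H_{-a,a})(z,z)$. The same rules give
\[
v_1=(\Delta-2\beta_1)[H(z,z)],\qquad v_{a+1}=(\Delta-\beta_a-\beta_{a+1})v_a-\beta_a^2v_{a-1}\quad(a\geq1).
\]
So $\varSigma=p(\Delta)[H(z,z)]$ for a polynomial $p$ of degree $m$ that does not depend on $H$. Its leading coefficient is $c_m=(-1)^m/(2m+1)!$, the same as that of $\varPi$.

Now take $H=P_m(\xi(z,i))P_m(\xi(z',i))$. By Eq.~\ref{eq:radial} and its conjugate, $\Delta\varSigma=0$. By Adams' linearization formula, $P_m^2$ is a combination of $P_0,P_2,\dots,P_{2m}$ with positive coefficients. Since $\Delta P_{2\ell}(\xi)=\varLambda_\ell P_{2\ell}(\xi)$, we obtain $p(\varLambda_\ell)=0$ for $1\leq\ell\leq m$. Hence $p=\varPi$.
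\end{proof}

We treat correspondences at the same time. Let $\phi$ be a real $\varGamma$-bi-invariant function on the commensurator of $\varGamma$, supported on finitely many cosets $\varGamma\gamma$. Put
\begin{align*}
H^\phi(z,z')&=\sum_\gamma\phi(\gamma)g_m(z,\gamma z'),&S^\phi(z)&=\sum_{\gamma\neq1}\phi(\gamma)g_m(z,\gamma z),\\
T_\phi f&=\sum_{\varGamma\gamma}\phi(\gamma)f|_k\gamma,&B^\phi(z)&=y^k\Rea\sum_ff(z)\overline{T_\phi f(z)}.
\end{align*}
The function $S^\phi$ is defined off the discrete set $E^\phi$ of fixed points of the non-trivial elements in the support of $\phi$. For the characteristic function $\phi=\mathbf 1_\varGamma$ we recover $G_{k/2}$, $S$ and $B$.

\begin{proposition}[Self-Energy and Bergman Kernel]\label{prop:PDE}
One has
\begin{equation}\label{eq:Berg}
c_mH^\phi_{m+1,-m-1}(z,z')=\frac{4\pi}{k-1}(yy')^{k/2}\sum_ff(z)\overline{T_\phi f(z')},
\end{equation}
and $\Delta\,\varPi(\Delta)S^\phi=\frac{8\pi}{k-1}B^\phi-2\phi(1)$ off $E^\phi$.
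\end{proposition}
\begin{proof}
From Eq.~\ref{eq:radial} and $Q_m^{(m+1)}(\xi)=(-1)^{m+1}2^mm!\,(\xi^2-1)^{-m-1}$ we get
\[
(g_m)_{m+1,0}=(-1)^mm!\,\Bigl[\frac{(z-\bar z)(z'-\bar z')}{(z-z')(z-\bar z')}\Bigr]^{m+1}.
\]
Put $\tau=1/(\bar z'-z')$ and $\delta=z-z'$. The bracket equals $(z-\bar z)/[\delta(1-\delta\tau)]$. Lowering $m+1$ times in $z'$ is the operator $\tau^{m+1}(-\partial_\tau)^{m+1}$, with $z'$ held fixed. Therefore
\[
c_m(g_m)_{m+1,-m-1}=\Bigl(\frac{2i\sqrt{yy'}}{z-\bar z'}\Bigr)^k,
\]
which equals $1$ on the diagonal.

Locally uniformly convergent series of eigenfunctions may be differentiated termwise. So Eq.~\ref{eq:Berg} follows from Eq.~\ref{eq:cov} and Petersson's formula for the reproducing kernel,
\[
\sum_ff(z)\overline{f(z')}=\frac{k-1}{4\pi}\sum_{\gamma\in\varGamma}\gamma'(z)^{k/2}\Bigl(\frac{2i}{\gamma z-\bar z'}\Bigr)^k .
\]
For the second claim, apply Eq.~\ref{eq:tr2} to the real function $H^\phi-\phi(1)g_m$.
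\end{proof}

\subsection{Asymptotic Behavior at Elliptic Points and Cusps}
Fix $e\in\HH$ and put $w=(z-e)/(z-\bar e)$. For $|\varepsilon|=1$, let $r_\varepsilon$ be the rotation $w\mapsto\varepsilon w$.

\begin{lemma}[Rotations]\label{lm:rot}
For $\varepsilon\neq1$, the function $g_m(z,r_\varepsilon z)-\sum_\ell A_\ell(\varepsilon)g_{2\ell}(z,e)$ extends smoothly to $\HH$. One has $A_0(\varepsilon)=\frac1{k-1}\sum_{|a|\leq m}\varepsilon^a$, and as $z\to e$,
\begin{equation}\label{eq:rot}
\varPi(\Delta)[g_m(z,r_\varepsilon z)]=A_0(\varepsilon)\log|(1-\varepsilon)w|^2+\alpha(\varepsilon)+o(1).
\end{equation}
Here $\alpha$ is a Laurent polynomial with constant term $2\sigma_m/(k-1)$.
\end{lemma}
\begin{proof}
Write $\xi=\xi(z,e)$ and $\xi_\varepsilon=\xi(z,r_\varepsilon z)=\cos\theta+(1-\cos\theta)\xi^2$. The formula for $A_0=\int_0^1P_m(\xi_\varepsilon)\D\xi$ is the classical integral $\int_{\cos\theta}^1(t-\cos\theta)^{-1/2}P_m(t)\D t=\sqrt2\sin[(m+\frac12)\theta]/(m+\frac12)$ for $0<\theta<2\pi$ \cite[7.225]{GR}.

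The function $-2Q_\ell(\xi)-P_\ell(\xi)\log\frac{\xi-1}{\xi+1}$ is a polynomial, and
\[
\frac{\xi-1}{\xi+1}=|w|^2,\qquad\frac{\xi_\varepsilon-1}{\xi_\varepsilon+1}=\frac{|(1-\varepsilon)w|^2}{\bigl|1-\varepsilon|w|^2\bigr|^2}.
\]
Hence
\begin{equation}\label{eq:rot2}
g_m(z,r_\varepsilon z)=\sum_{\ell=0}^mA_\ell(\varepsilon)\bigl[g_{2\ell}(z,e)+P_{2\ell}(\xi)\log|1-\varepsilon|^2\bigr]+W_\varepsilon(z),
\end{equation}
where $W_\varepsilon+P_m(\xi_\varepsilon)\log\bigl|1-\varepsilon|w|^2\bigr|^2$ is a polynomial in $\xi$ and $\cos\theta$. So $W_\varepsilon$ is smooth, and its Taylor coefficients at $w=0$ are Laurent polynomials in $\varepsilon$. The operator $\varPi(\Delta)$ annihilates the terms with $\ell\geq1$ and fixes the term with $\ell=0$. This gives Eq.~\ref{eq:rot} with $\alpha(\varepsilon)=[\varPi(\Delta)W_\varepsilon](e)$.

Now average Eq.~\ref{eq:rot2} over $\theta$. By the addition theorems, $P_m(\xi_\varepsilon)$ and $Q_m(\xi_\varepsilon)$ have means $P_m(\xi)^2$ and $P_m(\xi)Q_m(\xi)$. Neumann's integrals
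\[
Q_{2\ell}(\xi)=\frac12\int_{-1}^1\frac{P_{2\ell}(t)\D t}{\xi-t},\qquad P_m(\xi)Q_m(\xi)=\frac12\int_{-1}^1\frac{P_m(t)^2\D t}{\xi-t}
\]
then show that $g_m(z,r_\varepsilon z)$ and $\sum_\ell A_\ell(\varepsilon)g_{2\ell}(z,e)$ have the same mean. So the mean of $\alpha$ is that of $-A_0(\varepsilon)\log|1-\varepsilon|^2=A_0(\varepsilon)\sum_{a\neq0}\varepsilon^a/|a|$, namely $2\sigma_m/(k-1)$.
\end{proof}

\begin{lemma}[Cusps]\label{lm:cusp}
Write $\mathsf T_tz=z+t$, and suppose that the stabilizer $\varGamma_\infty$ is generated by $\mathsf T_h$. There is a constant $c$ such that, as $y\to\infty$ and uniformly in $x$,
\[
S^\phi(z)=cy+2\phi(1)\Bigl[\log\frac{4\pi y}h-\sigma_m\Bigr]+2\sum_{0<t<h}\phi(\mathsf T_t)\log\Bigl(2\sin\frac{\pi t}h\Bigr)+o(1).
\]
For $\phi=\mathbf 1_\varGamma$ one has $c=-4\pi/[(k-1)h]$. The set $E^\phi$ consists of finitely many $\varGamma$-orbits.
\end{lemma}
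\begin{proof}
Split the support of $\phi$ into cosets $\varGamma_\infty\gamma$. Consider first those that do not fix $i\infty$. The Fourier expansion of Eisenstein series \cite[Chap.~3]{Iwa} shows that $\sum(\Img\gamma z)^s=O(y^{1-s})$ over these cosets. In particular their elements have no fixed points with large $y$. Applied at each cusp, this proves the last claim. From $Q_m(\xi)=O(\xi^{-s})$ we get $\sum_ng_m(z,z'+nh)=O(y^{1-s}y'^s)$ for $y\geq\max(h,2y')$. So these cosets contribute $O(y^{2-2s})$.

Finitely many cosets remain, with $\gamma z=az+t$. If $a\neq1$, the sum over the coset is a Riemann sum of mesh $h/y$, without the factor $h/y$, for the function $u\mapsto-2Q_m\bigl(1+\frac{u^2+(a-1)^2}{2a}\bigr)$. This function is smooth with integrable derivatives. By Poisson summation the sum is a constant times $y$, plus $O(1/y)$.

If $a=1$, we use the Mellin transform
\begin{equation}\label{eq:Mellin}
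\int_0^\infty Q_m(1+2u)u^{v-1}\D u=\frac{\Gamma(v)^2\Gamma(s-v)}{2\Gamma(s+v)},\qquad0<\Rea v<s.
\end{equation}
For $0\leq t<h$, let $Y_t(v)$ be the sum of $|n+t/h|^{-2v}$ over the integers $n\neq-t/h$. The coset contributes $\phi(\mathsf T_t)$ times
\[
-\frac1{2\pi i}\int_{\Rea v=1}\frac{\Gamma(v)^2\Gamma(s-v)}{\Gamma(s+v)}\Bigl(\frac{2y}h\Bigr)^{2v}Y_t(v)\D v .
\]
Move the line to $\Rea v=-\frac12$, where the integral is $O(1/y)$. The simple pole of $Y_t$ at $v=\frac12$ has residue $1$ and yields $-4\pi y/[(k-1)h]$. At $v=0$, Lerch's formula gives $Y_0(v)=-1-2v\log2\pi+O(v^2)$, and $Y_t(v)=-2v\log(2\sin\frac{\pi t}h)+O(v^2)$ for $t\neq0$. These yield the remaining terms.
\end{proof}

\subsection{Evaluation of the Self-Energy}
In extension of Eq.~\ref{eq:nu}, define
\[
\nu_\ell^\phi=\frac{2b_\ell}{k-1}B^\phi\mu+\sum_{e\in\varGamma\backslash E^\phi}\Bigl[\frac1{n_e}\sum_{\gamma\neq1,\ \gamma e=e}\phi(\gamma)A_\ell(\gamma'(e))\Bigr]\delta_e ,
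\]
and put $U_\ell(z)=\int_XG_{2\ell+1}(z,\zeta)\D\nu_\ell^\phi(\zeta)$ for $\ell\geq1$.

\begin{proposition}[Decomposition into Potentials]\label{prop:dec}
Each $U_\ell$ tends to $0$ at the cusps, and
\[
S^\phi=\varPi(\Delta)S^\phi+2\phi(1)\sum_{\ell=1}^m\frac{b_\ell}{\varLambda_\ell}+\sum_{\ell=1}^mU_\ell .
\]
\end{proposition}
\begin{proof}
The kernel $g_{2\ell}(\cdot,\zeta)$ satisfies $(\Delta-\varLambda_\ell)g_{2\ell}=4\pi\delta_\zeta$. It is negative, and Eq.~\ref{eq:Mellin} gives $\int_\HH g_{2\ell}\D\mu=-4\pi/\varLambda_\ell$. The function $B^\phi$ is bounded and tends to $0$ at the cusps. By dominated convergence, so does $\int_\HH g_{2\ell}(z,\zeta)B^\phi(\zeta)\D\mu(\zeta)$. Each $G_{2\ell+1}(z,e)$ also tends to $0$ at the cusps. This proves the first claim.

The polynomials $\varPi_\ell(T)=b_\ell T\varPi(T)/(T-\varLambda_\ell)$ satisfy $\sum_{\ell=0}^m\varPi_\ell=1$, $\varPi_\ell(\varLambda_{\ell'})=\delta_{\ell\ell'}$ and $\varPi_0=\varPi$. It therefore suffices to show, for $\ell\geq1$, that
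\[
u=\varPi_\ell(\Delta)S^\phi-2\phi(1)b_\ell/\varLambda_\ell-U_\ell
\]
vanishes. By Proposition~\ref{prop:PDE}, $\Delta u=\varLambda_\ell u$ off $E^\phi$. By Lemma~\ref{lm:rot}, both $\varPi_\ell(\Delta)S^\phi$ and $U_\ell$ equal $n_e\nu^\phi_\ell(\{e\})g_{2\ell}(z,e)$ plus a smooth function near $e\in E^\phi$. So $u$ is smooth on $\HH$.

At a cusp, $S^\phi=O(y)$ and $\Delta\varPi(\Delta)S^\phi=O(1)$. Interior estimates for the elliptic operator $\Delta\varPi(\Delta)$, on hyperbolic balls of radius $1$, give $u=O(y)$. Let $E$ be the sum over all cusps of the Eisenstein series with parameter $2\ell+1$, with $E=0$ if there are no cusps. For $\epsilon>0$, the function $\pm u-\epsilon E$ tends to $-\infty$ at each cusp. It has eigenvalue $\varLambda_\ell>0$, so it has no positive maximum. Hence $|u|\leq\epsilon E$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) Take $\phi=\mathbf 1_\varGamma$ and $U=\varPi(\Delta)S+2\sum_{\ell\geq1}b_\ell/\varLambda_\ell$. The stated properties follow from Propositions~\ref{prop:PDE} and \ref{prop:dec} and Lemmas~\ref{lm:rot} and \ref{lm:cusp}. Two functions with these properties differ by a bounded harmonic function on $X$, hence by a constant. Eq.~\ref{eq:Ucusp} fixes that constant.

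(b) Put $U_0=U-2\kappa+2\sigma_m$, so that $G_{k/2}(z)=\sum_{\ell=0}^mU_\ell(z)$. The function $\kappa$ is $PSL(2,\mathbb Z)$-invariant, with $\Delta\kappa=-1$ and $\kappa=\log(4\pi y)-\pi y/3+O(e^{-2\pi y})$. Thus $\Delta U_0=\frac{8\pi}{k-1}B$. In the standard local parameter $q_{\mathfrak a}$ at the cusp $\mathfrak a$,
\[
U_0=\Bigl(\frac1{k-1}-\frac{h_{\mathfrak a}}6\Bigr)\log|q_{\mathfrak a}|^2-2\log h_{\mathfrak a}+o(1).
\]

Let $\mathfrak g$ be the Green's function of a smooth metric on $X$, normalized to have singularity $\log|t|^2$. Then $G_1(z,\zeta)=\mathfrak g(z,\zeta)-\mathfrak g(z,\infty)-\mathfrak g(\infty,\zeta)+\text{const}$. The density of $B\mu$ on $X$ lies in $L^p$ for some $p>1$, and in every $L^p$ near the cusps. So its $\mathfrak g$-potential is continuous, and is $C^1$ near the cusps. In particular,
\[
\int_XG_1(z,\zeta)\D\nu_0(\zeta)=-\nu_0(X)\log|q|^2+o(1)\quad\text{at }\infty .
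\]
It follows that
\[
U_0-\int_XG_1(\cdot,\zeta)\D\nu_0(\zeta)-\sum_{\mathfrak a\neq\infty}\Bigl(\frac1{k-1}-\frac{h_{\mathfrak a}}6\Bigr)G_1(\cdot,\mathfrak a)+2\log h_\infty
\]
is harmonic on $X\smallsetminus\{\infty\}$ and has the form $c\log|q|+o(1)$ at $\infty$. By the maximum principle it is zero.

(c) Suppose that $G_{k/2}(z)$ is harmonic, so that $\Delta S=-2$. Then Eq.~\ref{eq:PDE} gives $B=0$. Also $\varPi_m(\Delta)S$ is constant, because $T$ divides $\varPi_m(T)$. By Lemma~\ref{lm:rot}, $C_m(n_e)=0$ for every elliptic point. But $A_m(\varepsilon)$ is a positive multiple of $(1-\cos\theta)^m$, so there are no elliptic points. With genus $g$ and $c\geq1$ cusps, we get $0=d=(2m+1)(g-1)+mc$. This forces $g=0$, $m=1$ and $c=3$. Conversely, in that case all the $\nu_\ell$ vanish, and Eq.~\ref{eq:main} is harmonic.
\end{proof}

\begin{remark}
For cocompact $\varGamma$, the constant in $U$ is fixed by $\int_XS\D\mu$, which the trace formula expresses through the Selberg zeta function of $\varGamma$. We do not evaluate this constant in closed form. In the presence of a cusp the constant is known, and the argument can be reversed, as we show next.\eor
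\end{remark}

\subsection{Special Values for the Selberg Zeta Function}
Let $\varGamma=PSL(2,\mathbb Z)$ and $Z(s)=\prod_\gamma\prod_{n\geq0}(1-N(\gamma)^{-s-n})$, where $\gamma$ runs over the primitive hyperbolic conjugacy classes. Write $\psi=\Gamma'/\Gamma$, $\gamma_0=-\psi(1)$, and $\zeta_\Q$ for the Riemann zeta function. Put
\begin{align*}
\kappa_0&=2\gamma_0+\log\pi-2\zeta_\Q'(2)/\zeta_\Q(2),\\
\mathcal E(s)&=\tfrac14\bigl[\psi(\tfrac{s+1}2)-\psi(\tfrac s2)\bigr]+\tfrac29\bigl[\psi(\tfrac{s+2}3)-\psi(\tfrac s3)\bigr]-\psi(s+\tfrac12)-\log2+\tfrac1{2s-1}.
\end{align*}

\begin{proposition}[Logarithmic Derivatives at Integers]\label{prop:Z}
For every integer $s=k/2\geq2$,
\[
\frac{Z'(s)}{Z(s)}=(k-1)\Bigl[\int_X\kappa\D\nu_0-\nu_0(X)(\log4\pi-1)+\sum_{\ell=1}^m\frac{\nu_\ell(X)}{\varLambda_\ell}+\frac{\sigma_m-\kappa_0}6\Bigr]-\mathcal E(s).
\]
Here $\nu_\ell(X)=2b_\ell d/(k-1)+C_\ell(2)+C_\ell(3)$ is rational, and
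\[
\int_X\kappa\D\nu_0=C_0(2)\kappa(i)+C_0(3)\kappa(\rho)+\frac2{k-1}\sum_f\Bigl[2\log2\pi+\gamma_0-\psi(k)-\frac{L'}{L}(1,\operatorname{Sym}^2f)\Bigr].
\]
The sum runs over the normalized Hecke eigenforms in $\mathcal S_k(\varGamma)$, and the $L$-functions have center $\frac12$.
\end{proposition}
\begin{proof}
Let $\mathfrak D_Y$ be the standard fundamental domain truncated at height $Y\to\infty$. The hyperbolic, elliptic and parabolic terms of the resolvent trace formula \cite[Chap.~10]{Iwa} give
\begin{equation}\label{eq:STF}
\int_{\mathfrak D_Y}S\D\mu=-\frac{4\pi}{k-1}\Bigl[\frac{Z'(s)}{Z(s)}+\mathcal E(s)+\log Y\Bigr]+o(1).
\end{equation}
We compare this with the integral of $S=\sum_{\ell=0}^mU_\ell+2\kappa-2\sigma_m$.

For $\ell\geq1$ we have $\int_XU_\ell\D\mu=-4\pi\nu_\ell(X)/\varLambda_\ell$. The function $U_0-4\pi\nu_0(X)y$ and its gradient decay exponentially. So Green's formula for $U_0$ and $\kappa$ gives
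\[
\int_{\mathfrak D_Y}U_0\D\mu=4\pi\nu_0(X)(\log4\pi Y-1)-4\pi\int_X\kappa\D\nu_0+o(1).
\]
Let $E(z,v)$ be the Eisenstein series with constant term $y^v+\varphi(v)y^{1-v}$. Kronecker's limit formula reads $E(z,v)=\frac3\pi\bigl[\frac1{v-1}+\kappa_0-\kappa(z)\bigr]+O(v-1)$. Since $\int_{\mathfrak D_Y}E\D\mu=\frac{Y^{v-1}}{v-1}-\varphi(v)\frac{Y^{-v}}v$, we get $\int_{\mathfrak D_Y}\kappa\D\mu=\frac\pi3(\kappa_0-\log Y)+o(1)$. Comparing constant terms in Eq.~\ref{eq:STF} proves the first formula.

The second follows by inserting the limit formula into the Rankin--Selberg identity
\[
\int_X|f|^2y^kE(z,v)\D\mu=\frac{\Gamma(v+k-1)}{(4\pi)^{v+k-1}}\,\frac{\zeta_\Q(v)L(v,\operatorname{Sym}^2f)}{\zeta_\Q(2v)}.\qedhere
\]
\end{proof}

\begin{remark}
For example, $\eta(i)=\Gamma(\frac14)/(2\pi^{3/4})$ gives
\[
\frac{Z'(2)}{Z(2)}=\frac{\zeta_\Q'(2)}{\zeta_\Q(2)}-2\gamma_0+\log\frac{2\sqrt2\,\pi}{\Gamma(\frac14)^2}+\frac{2\pi}{9\sqrt3}+\frac{11}6=0.12041\ldots.
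\]
In weight $2$, a link between the Selberg zeta function at $s=1$ and Rankin--Selberg constants goes back to Abbes and Ullmo \cite{AU}, who used a method of Zagier.\eor
\end{remark}

\section{Algebraicity of Self-Energies at CM Points}\label{sec:4}
In this section, $\varGamma$ and $\phi$ are as in Theorem~\ref{thm:C}. We write $\mathbb L$ for the $\Q$-vector space of logarithms of positive algebraic numbers. By Eq.~\ref{eq:Berg}, the hypothesis $T_\phi=0$ is equivalent to
\begin{equation}\label{eq:free}
H^\phi_{m+1,-m-1}=0.
\end{equation}
This condition does not mention $\varGamma$. By Eq.~\ref{eq:cov}, it is preserved by right translations of $\phi$.

\subsection{Modular Functions from Green's Functions}
Let $\mathcal V$ be the real span of the functions $(|az+b|^2/y)^m$ with $a,b\in\mathbb R$. Let $\mathcal V_\Q$ be the $\Q$-span of those with $a,b\in\Q$. These spaces are copies of $\operatorname{Sym}^{2m}\mathbb R^2$ and $\operatorname{Sym}^{2m}\Q^2$. An element of $\mathcal V$ lies in $\mathcal V_\Q$ exactly when it takes rational values on $\HH\cap\Q(i)$. We record three facts.

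First, $\mathcal V$ is spanned by translates of $y^{-m}$, and $\mathsf R_ay^{-m}=\mathsf L_{-a}y^{-m}=(a-m)y^{-m}$. So each $v\in\mathcal V$ has eigenvalue $m(m+1)$ and satisfies $v_{\pm(m+1)}=0$. The functionals $v\mapsto v_a(z)$ with $|a|\leq m$ are non-zero and have distinct weights under rotations about $z$. Hence they form a basis of the dual of $\mathcal V\otimes\mathbb C$.

Second, $P_m(\xi(z,i))$ is the average of $y^{-m}$ over rotations about $i$. By symmetry and rationality of its values, $P_m(\xi(z,\gamma z'))$ lies in $\mathcal V_\Q\otimes\mathcal V_\Q$ for every $\gamma\in PGL^+(2,\Q)$.

Third, Eq.~\ref{eq:tr1} shows that $\tr H$ is a constant for $H\in\mathcal V\otimes\mathcal V$. Thus $\tr$ is an invariant bilinear form on $\mathcal V$, non-degenerate by Eq.~\ref{eq:tr0}. It is rational on $\mathcal V_\Q$, because $\Delta$ preserves $\Q[x,y^{\pm1}]$.

\begin{proposition}[Rational Periods]\label{prop:mod}
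Suppose that $\phi(1)=0$. Then $N\tr H^\phi=\log|\varPhi|^2$ for an integer $N\geq1$ and a non-zero meromorphic function $\varPhi$ on $X$ that is algebraic over $\Qbar(j)$.
\end{proposition}
\begin{proof}
We first attach to $H^\phi$ a tensor-valued function. It is a version of the matrix-valued Green's function of \cite{BF}; compare also \cite{Mellit}.

For a real smooth function $u$, let $\hat u(z)$ be the element $v\in\mathcal V$ with $v_a(z)=u_a(z)$ for $|a|\leq m$. The map $u\mapsto\hat u$ is an equivariant linear differential operator, and $\hat v=v$ for $v\in\mathcal V$. Suppose that $\Delta u=m(m+1)u$. Applying $\mathsf R_a$ to the defining equations and using Eq.~\ref{eq:ladder}, we get
\[
(z-\bar z)\,[\partial_z\hat u(z)]_a(z)=\delta_{am}u_{m+1}(z),\qquad|a|\leq m.
\]
So $\partial_z\hat u=u_{m+1}\mathsf e$ and $\partial_{\bar z}\hat u=u_{-m-1}\bar{\mathsf e}$, where $\mathsf e:\HH\to\mathcal V\otimes\mathbb C$ does not depend on $u$. For $v\in\mathcal V$, Eq.~\ref{eq:tr0} gives $\tr(\hat u(z)\otimes v)=\tr(u\otimes v)(z)$, which is harmonic by Eq.~\ref{eq:tr2}. Hence $\hat u$ is harmonic.

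Apply this operator to $H^\phi$ in both variables. We obtain a $(\varGamma\times\varGamma)$-equivariant function $\mathcal G:\mathcal O\to\mathcal V\otimes\mathcal V$, where $\mathcal O\subset\HH^2$ is the complement of the curves $z=\gamma z'$ with $\phi(\gamma)\neq0$. It is harmonic in each variable, and $\partial_z\partial_{\bar z'}\mathcal G=0$ by Eq.~\ref{eq:free}. So $\mathcal G$ is pluriharmonic, and $\varpi=\frac1{2\pi}\Img\partial\mathcal G$ is a closed $1$-form. By Eq.~\ref{eq:tr0}, $\tr[\mathcal G(z,z)]=\tr H^\phi(z)$.

Next we compute the periods of $\varpi$. Put $\mathsf P_\gamma=\phi(\gamma)P_m(\xi(z,\gamma z'))\in\mathcal V_\Q\otimes\mathcal V_\Q$. Near a generic point of the curve $z=\gamma z'$, the function $H^\phi-\mathsf P_\gamma\log|z-\gamma z'|^2$ is smooth. Hence $\mathcal G-\mathsf P_\gamma\log|z-\gamma z'|^2$, with $\mathsf P_\gamma$ now a constant tensor, is a finite sum of smooth functions times $(z-\gamma z')^{-r}$ or its conjugate. Such terms have bounded means over small circles about $z=\gamma z'$. Since $\mathcal G$ is harmonic in $z$, the period of $\varpi$ around the curve is $\mathsf P_\gamma$. These loops generate $H_1(\mathcal O,\mathbb Z)$. So $\varpi$ has a single-valued primitive $\mathcal A$ with values in
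\[
M=(\mathcal V\otimes\mathcal V)/(\mathcal V_\Q\otimes\mathcal V_\Q)=\mathcal V_\Q\otimes_\Q\mathcal V_\Q\otimes_\Q(\mathbb R/\Q).
\]

The obstruction to choosing $\mathcal A$ equivariant lies in $H^1(\varGamma\times\varGamma,M)$. Since $\mathcal V_\Q^\varGamma=0$, we have $M^{\varGamma\times1}=0$, and the group $H^1(\varGamma\times1,M)=H^1(\varGamma,\mathcal V_\Q\otimes\mathbb R/\Q)\otimes\mathcal V_\Q$ has no invariants under $1\times\varGamma$. By inflation and restriction, $H^1(\varGamma\times\varGamma,M)=0$. For an equivariant $\mathcal A$, the function $\tr[\mathcal A(z,z)]\in\mathbb R/\Q$ is a $\varGamma$-invariant primitive of $\frac1{2\pi}\Img\partial(\tr H^\phi)$.

By Lemma~\ref{lm:rot}, the harmonic function $\tr H^\phi=\varPi(\Delta)S^\phi$ has logarithmic singularities on $E^\phi$. By Proposition~\ref{prop:dec} and Lemma~\ref{lm:cusp}, it equals $cy+c'+o(1)$ at each cusp. At $i\infty$ we have $c'\in\mathbb L$, because only rational translations occur. So $\partial(\tr H^\phi)$ is a meromorphic differential on $X$ with at most simple poles, and all its periods lie in $2\pi i\Q$. The periods form a finitely generated group. Exponentiation therefore gives $N\tr H^\phi=\log|\varPhi|^2$, with $\varPhi$ meromorphic on $X$.

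The divisor of $\varPhi$ is supported on cusps and CM points, which are $\Qbar$-points of $X$. Thus $\varPhi=a\varPhi_0$ with $\varPhi_0$ algebraic over $\Qbar(j)$, and we may take $a>0$. The leading coefficient of $\varPhi_0$ at $i\infty$ is algebraic. Since $c'\in\mathbb L$, so is $a$.
\end{proof}

\subsection{Averaging over Complex Multiplications}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $z_0$ be a CM point, and define $w$ and $r_\varepsilon$ with $e=z_0$. The stabilizer of $z_0$ in $PGL^+(2,\Q)$ consists of the $r_\varepsilon$ with $\varepsilon$ in the infinite group $\mathbb T=\{\varepsilon\in\Q(z_0):|\varepsilon|=1\}$. Only finitely many of them lie in the support of $\phi$. Put
\[
n_\phi=\sum_{\delta\in\mathbb T}\phi(r_\delta),\qquad H^\circ(z,z')=H^\phi(z,z')-\sum_{\delta\in\mathbb T}\phi(r_\delta)g_m(z,r_\delta z').
\]
Then $H^\circ$ is smooth near $(z_0,z_0)$, and $G^\phi_{k/2}(z_0)=H^\circ(z_0,z_0)-2n_\phi[\kappa(z_0)-\sigma_m]$.

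Let $\varepsilon\in\mathbb T$ satisfy $\phi(r_\varepsilon^{-1})=0$. The function $H^\phi(z,r_\varepsilon z')$ belongs to the translate $\gamma\mapsto\phi(\gamma r_\varepsilon^{-1})$, which is bi-invariant under $\varGamma\cap r_\varepsilon^{-1}\varGamma r_\varepsilon$. So Proposition~\ref{prop:mod} applies to it. By Eqs.~\ref{eq:cov}, \ref{eq:tr0} and \ref{eq:rot}, its image under $\tr$ is, as $z\to z_0$,
\[
A(\varepsilon)\log|w|^2+W(\varepsilon)+\sum_\delta\phi(r_\delta)A_0(\delta\varepsilon)\log|1-\delta\varepsilon|^2+o(1),
\]
where
\[
A(\varepsilon)=\sum_\delta\phi(r_\delta)A_0(\delta\varepsilon),\qquad W(\varepsilon)=\sum_{|a|\leq m}c_a\varepsilon^{-a}H^\circ_{a,-a}(z_0,z_0)+\sum_\delta\phi(r_\delta)\alpha(\delta\varepsilon).
\]
As $A_0$ is rational on $\mathbb T$, the sum involving $\log|1-\delta\varepsilon|^2$ lies in $\mathbb L$. On the other hand, Proposition~\ref{prop:mod} and Lemma~\ref{lm:CM} show that the same function equals $A(\varepsilon)[\log|w|^2+2\kappa(z_0)]+o(1)$, plus an element of $\mathbb L$. Therefore
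\[
L(\varepsilon):=W(\varepsilon)-2\kappa(z_0)A(\varepsilon)\in\mathbb L\quad\text{for all but finitely many }\varepsilon\in\mathbb T.
\]

By Lemma~\ref{lm:rot}, $L$ is a Laurent polynomial with constant term
\[
\frac{H^\circ(z_0,z_0)+2n_\phi\sigma_m-2n_\phi\kappa(z_0)}{k-1}=\frac{G^\phi_{k/2}(z_0)}{k-1}.
\]
Suppose that its exponents lie in $[-n,n]$. Choose $\varepsilon_0\in\mathbb T$ of infinite order and a large integer $N$, and write
\[
T^N\prod_{a=1}^n\frac{(T-\varepsilon_0^a)(T-\varepsilon_0^{-a})}{|1-\varepsilon_0^a|^2}=\sum_{r\geq N}x_rT^r\in\Q[T].
\]
Then $\sum_rx_r\varepsilon_0^{ra}=\delta_{a0}$ for $|a|\leq n$. So the constant term of $L$ equals $\sum_rx_rL(\varepsilon_0^r)$, which lies in $\mathbb L$. Hence $G^\phi_{k/2}(z_0)\in\mathbb L$.

If $d=0$ we may take $\phi=\mathbf 1_\varGamma$. The last assertion then follows because $y_0^{k-2}$ is rational.
\end{proof}

\end{document}
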